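\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\Aut{{\rm Aut}}
\def\Out{{\rm Out}}
\def\End{{\rm End}}
\def\PSp{{\rm PSp}}
\def\PSL{{\rm PSL}}
\def\SL{{\rm SL}}
\def\Sp{{\rm Sp}}
\def\AGL{{\rm AGL}}
\def\lcm{{\rm lcm}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GQ}{\mathsf{W}}

\title{Semi-symmetric graphs of large valency and a sharp answer to Folkman's question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conder and Verret showed that a semi-symmetric graph of order $2n$ and valency $d$ can have $d/n$ arbitrarily close to $1$. We determine how close. The difference $c=n-d$ always satisfies $n\le c^3-2c^2+2c$, with equality exactly for the graphs that come from symplectic generalised quadrangles of odd order. Our main theorem is that, apart from these graphs and their blow-ups, every semi-symmetric graph has $n-d>\kappa\sqrt n$, where $\kappa>0$ is an absolute constant. This is best possible up to the value of $\kappa$, even for worthy graphs. For worthy graphs we also show that the limit points of $\log(n-d)/\log n$ form the set $\{1/3\}\cup[1/2,1]$, and that $d/n$ takes every rational value strictly between $0$ and $1$.
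\end{abstract}

\section{Introduction}
\label{sec:intro}

A regular graph is \emph{semi-symmetric} if its automorphism group is transitive on edges but not on vertices. Such a graph is bipartite, with parts of the same size $n$. Its valency $d$ is less than $n$, because $K_{n,n}$ is vertex-transitive, and it is natural to ask how small the difference $n-d$ can be.

In 1967, Folkman \cite[Question 4.4]{Folkman} asked whether $d\ge n/2$ is possible. Conder and Verret \cite{CV} answered this with two families in which $d/n$ tends to $1$. Their first family has $n-d=\sqrt{2n}$. Their second consists of the bipartite complements $X_q$ of the incidence graphs of the symplectic generalised quadrangles $\GQ(q)$, for odd prime-powers $q$. These graphs are \emph{worthy}, meaning that no two vertices have the same neighbours, and they have $n=q^3+q^2+q+1$ and $n-d=q+1$. We know of no later improvement on these results.

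Here we show that both families are extremal. In Section~\ref{sec:valency} we prove that $c=n-d$ always satisfies
\[ n\le c^3-2c^2+2c, \]
with equality only for the graphs $X_q$ (Theorem~\ref{thm:bound}). This follows from a count of paths, together with the classification of antiflag-transitive generalised quadrangles by Bamberg, Li and Swartz \cite{BLS}. Our main result (Theorem~\ref{thm:gap}) says that nothing else comes close: every semi-symmetric graph that is not a blow-up of some $X_q$ satisfies
\[ n-d>\kappa\sqrt n, \]
for an absolute constant $\kappa>0$. The proof occupies Sections~\ref{sec:approach} to~\ref{sec:nonabelian}. In Section~\ref{sec:constructions} we construct worthy graphs with $n-d=4\sqrt n$, and then find all values of $d/n$ and all limit points of $\log(n-d)/\log n$ for worthy graphs.

The closest earlier work is \cite{BLS}. There, as in the recent paper \cite{BFL}, the geometry is a generalised quadrangle by assumption, whereas we assume no geometric axioms. We borrow from \cite{BLS} the treatment of blocks of imprimitivity (see also \cite{CK}), and the use of the large subgroups classified by Alavi and Burness \cite{AB}. Our use of subdegrees follows the study of flag-transitive linear spaces, as in \cite{Saxl}. The proof depends on the classification of finite simple groups, and on published lists of subgroups and modules. It does not give a numerical value for $\kappa$.

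\section{Further background}
\label{sec:prelims}

All graphs are finite and simple, and semi-symmetric graphs are taken to be connected. The neighbourhood of a vertex $x$ in $Y$ is $Y(x)$, and distinct vertices with the same neighbourhood are \emph{twins}. The $(m,m')$-\emph{blow-up} of a bipartite graph replaces each vertex in the first part by $m$ twins, and each vertex in the second part by $m'$ twins.

Let $Y$ be a bipartite graph with parts $U$ and $W$, whose members we call \emph{points} and \emph{lines}. A pair in $U\times W$ is a \emph{flag} if it is an edge, and an \emph{antiflag} otherwise. We call $(Y,G)$ a \emph{geometry} if both kinds of pair occur, and $G$ is a part-preserving group of automorphisms of $Y$ that is transitive on points, on lines and on antiflags. We write $v=|U|$ and $b=|W|$, we let $k$ be the number of points on a line and $r$ the number of lines on a point, and we put
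\[ \rho=v/k=b/r. \]
Every statement about geometries has a dual, with points and lines interchanged.

A geometry is \emph{reduced} if $Y$ is connected and worthy. In that case $G$ is faithful on each part. Identifying twins in a connected geometry gives a reduced one with the same $\rho$, and with $k$ and $r$ replaced by divisors of themselves.

\begin{lemma}
\label{lem:paths}
Let $(Y,G)$ be a geometry. If $Y$ is disconnected, then its components are complete bipartite. If $Y$ is connected, then every antiflag is joined by the same number $\alpha\ge1$ of paths of length $3$, and $\alpha(\rho-1)\le(k-1)(r-1)$. In particular, $\rho<kr$ in this case.
\end{lemma}

\begin{proof}
If $Y$ is disconnected, then some antiflag has its ends in different components, and hence all do. If $Y$ is connected, then the first three edges of a shortest path joining an antiflag also join an antiflag, so $\alpha\ge1$. A point is the start of $r(k-1)(r-1)$ paths of length $3$, and lies in $b-r=r(\rho-1)$ antiflags.
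\end{proof}

\begin{lemma}
\label{lem:subdegree}
Let $(Y,G)$ be a reduced geometry with $k<\rho$.
\\[+4pt]
{\rm (a)} Every non-empty $G_u$-invariant subset of $U\setminus\{u\}$ has at least $\rho-1$ points.
\\[+4pt]
{\rm (b)} Let $B$ belong to a non-trivial system of $t$ blocks of imprimitivity on $U$. Then every line has $k/t$ points in $B$, and the subgraph $Y_B$ induced on $B\cup W$ is a geometry for $G_B$, with the same $r$ and $\rho$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a set as in (a). As $Y$ is worthy, some line misses $u$ and meets $\Delta$. Hence all $r(\rho-1)$ lines that miss $u$ meet $\Delta$, and so $r|\Delta|\ge r(\rho-1)$.

In (b) we have $|B|\ge\rho>k$ by (a), so every block has a point off a given line $w$. Thus $G_w$ is transitive on the blocks, and (b) follows.
\end{proof}

If $X$ is semi-symmetric of order $2n$ and valency $n-c$, then its bipartite complement $Y$ is a geometry for $\Aut(X)$, with $k=r=c$ and $\rho=n/c$. Moreover $Y$ is connected, since otherwise it would be a union of copies of $K_{c,c}$, and $X$ would be vertex-transitive.

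\section{The largest possible valency}
\label{sec:valency}

By \cite{BLS}, a finite thick antiflag-transitive generalised quadrangle is classical, or has order $(3,5)$ or $(5,3)$. The classical quadrangles with equal parameters are $\GQ(q)$ and its dual, and $\GQ(q)$ is self-dual if and only if $q$ is even \cite{PT}.

\begin{theorem}
\label{thm:bound}
Let $X$ be a semi-symmetric graph of order $2n$ and valency $n-c$. Then either $X\cong X_q$ for an odd prime-power $q$, and $n=c(c^2-2c+2)$, or else $n\le\frac12c(c^2-2c+3)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:paths} to the bipartite complement $Y$. If $\alpha\ge2$, then $n/c-1\le(c-1)^2/2$, as required.

Suppose that $\alpha=1$. No point has a twin, since otherwise all do, and a path of length $3$ joining an antiflag could be re-routed through a twin. So for distinct points $u$ and $u'$ there is a line $w$ on $u'$ but not on $u$. Each line on both points gives a path of length $3$ from $u$ to $w$, and so there is at most one such line. Thus $Y$ is the incidence graph of an antiflag-transitive generalised quadrangle of order $(c-1,c-1)$. This is not self-dual, so $c\ge3$, and the results quoted above give $X\cong X_{c-1}$.
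\end{proof}

We now state the main theorem.

\begin{theorem}
\label{thm:gap}
There is an absolute constant $\kappa>0$ such that every semi-symmetric graph of order $2n$ and valency $d\ge n-\kappa\sqrt n$ is the $(m,m)$-blow-up of $X_q$, for some $m\ge1$ and some odd prime-power $q$.
\end{theorem}

To allow induction, we prove a version for graphs that need not be regular.

\begin{theorem}
\label{thm:geometry}
There is an absolute constant $\omega$ such that if $(Y,G)$ is a reduced geometry with $\rho\ge\omega\,\lcm(k,r)$, then $Y$ is the incidence graph of some $\GQ(q)$, and $G$ contains $\PSp_4(q)$.
\end{theorem}

To deduce Theorem~\ref{thm:gap}, take $\kappa=\omega^{-1/2}$, and identify twins in the bipartite complement of the given graph. Then $k$ and $r$ divide $c=n-d$, and $\rho=n/c\ge\omega c$. Hence the complement is an $(m,m')$-blow-up of the incidence graph of $\GQ(q)$. Regularity gives $m=m'$, and $q$ is odd because the graph is not vertex-transitive.

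\section{Our approach}
\label{sec:approach}

Suppose that Theorem~\ref{thm:geometry} is false. For each positive integer $\omega$, choose a counterexample $(Y,G)$ with as few vertices as possible. Asymptotic notation refers to this sequence, and we pass to subsequences and discard initial terms freely. We write $x\asymp y$ if $x=O(y)$ and $y=O(x)$.

We have $\lcm(k,r)=o(\rho)$ and $\rho<kr$. Hence $k$, $r$ and $\gcd(k,r)$ tend to infinity, and
\begin{equation}
\label{eq:sqrt}
k=o(\sqrt v),\qquad \sqrt v=o(\rho),\qquad r=o(\sqrt b),\qquad \sqrt b=o(\rho).
\end{equation}
Since $1+r(k-1)<v$, some two points lie on no common line. In particular, $G$ is not $2$-transitive on $U$, and dually it is not $2$-transitive on $W$.

We will first describe the blocks of imprimitivity of $G$, and then treat two cases, according to whether or not $G$ has a non-trivial abelian normal subgroup. Before that, we collect the group theory we need.

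For a non-abelian simple group $T$, let $P(T)$ be the least index of a proper subgroup. If $T$ is a section of $S_m$, then $P(T)\le m$. Also $\Out(T)$ is soluble, of order $O(\log P(T))$. By the Landazuri--Seitz bounds, a sufficiently large group $T$ of Lie type has no non-trivial projective representation of degree $O(\log|T|)$ in non-defining characteristic. See \cite[Chapter 5]{KL} for these facts. We also use the O'Nan--Scott theorem and the list of $2$-transitive groups \cite{Cameron}.

\begin{lemma}
\label{lem:Hering}
Let $\rho=p^a$ be large, with $p$ prime, and let $Q\le{\rm GL}_a(p)$ be transitive on non-zero vectors.
\\[+4pt]
{\rm (a)} If $Q$ is soluble, then it has an element of order at least $(\rho-1)/a$.
\\[+4pt]
{\rm (b)} Otherwise $Q$ has a normal subgroup $\SL_m(s)$, $\Sp_m(s)$ or $G_2(s)$, with soluble quotient, where $s^m=\rho$, and $m=6$ in the last case. Its non-abelian composition factor $S$ has $P(S)>\sqrt\rho$ and $|S|\ge\rho^{3/2}/3$.
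\\[+4pt]
{\rm (c)} If $a\ge3$, then some prime divides $|Q|$, and $|S|$ in case {\rm (b)}, but does not divide $|\AGL_j(p)|$ for any $j<a$. For every $a$, neither $Q$ nor $S$ is a section of $\AGL_j(p)$ with $j<a$.
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from Hering's theorem \cite[Appendix 1]{Liebeck}, which gives $Q\le\Gamma{\rm L}_1(\rho)$ in case (a). Part (c) follows from Zsigmondy's theorem when $a\ge3$, and from orders when $a\le2$.
\end{proof}

\begin{lemma}
\label{lem:ONS}
Let $A$ be a primitive group of degree $m$ with socle $T^j$, where $T$ is non-abelian simple and $j\ge2$. Then $m\ge\min\{P(T)^j,|T|^{j/2}\}$. Also $A$ has a non-trivial subdegree that is $O(\sqrt m)$, unless $j=2$ and the socle acts on the cosets of a diagonal subgroup.
\end{lemma}

\begin{proof}
The union of the orbits of the $j$ simple factors through a point is invariant under the stabiliser of that point. For product and twisted wreath actions, each of these orbits has length $m^{1/j}$. For all other types each has length $|T|$, and $m\ge|T|^{\lceil j/2\rceil}$.
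\end{proof}

The next lemma is read from the lists in \cite[Theorems 1--4 and 7, and Section 6]{AB}; see also \cite{YLLC}.

\begin{lemma}
\label{lem:large}
Let $T$ be the socle of an almost simple primitive group, and let $R$ be a point-stabiliser in $T$. Suppose that $|R|^3\ge|T|$, and that $|T|$ is sufficiently large.
\\[+4pt]
{\rm (a)} If $R$ has $e$ composition factors of prime order $p$, then $p^e=O(|T:R|)$.
\\[+4pt]
{\rm (b)} If $T$ is alternating, then $R$ is the stabiliser of a subset or a uniform partition. If $T$ is classical of large dimension $m$ over $\F_q$, then $R$ is reducible, or $R={\rm O}^\pm_m(q)$ in $\Sp_m(q)$, or $|T:R|\ge q^{m^2/10}$.
\\[+4pt]
{\rm (c)} Let $T$ be of Lie type, with $R$ not parabolic. Then every soluble quotient of $R$ has order $O(|T:R|^{1/2})$. If $S$ is as in Lemma~{\rm\ref{lem:Hering}(b)}, and $S$ is $T$ or a composition factor of $R$, then $s^m=O(|T:R|)$, unless $S=T=\PSL_2(s)$ and $R$ is a subfield subgroup.
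\end{lemma}

For (a), note that the unipotent radical of a parabolic subgroup has order less than the index of that subgroup. Examples where (c) is tight are the dihedral subgroups of $\PSL_2(s)$, the subgroups ${\rm O}_m^\pm(s)$ of $\Sp_m(s)$, and the subgroups of type $A_2$ in $G_2(s)$.

\begin{lemma}
\label{lem:fibres}
Every non-trivial block of imprimitivity $B\subset U$ has size $\rho$ and meets each line exactly once, and $G_B^B$ is an affine $2$-transitive group.
\end{lemma}

\begin{proof}
Use the notation of Lemma~\ref{lem:subdegree}(b). If $Y_B$ is disconnected, then each component has just one point, since $Y$ is worthy. So each line meets $B$ once, $t=k$, $|B|=\rho$, and $G_B^B$ is $2$-transitive. If $Y_B$ is connected, then identify its twin lines. By minimality, $\rho=q^2+1$, and $G_B^B$ has socle $\PSp_4(q)$, acting on the points or lines of $\GQ(q)$.

So if the lemma fails, then $G_B^B$ is primitive and almost simple, with socle $S$, say. In all cases $P(S)\ge\rho/2$, and the images under $\Aut(S)$ of a point-stabiliser in $S$ form at most two conjugacy classes of $S$.

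As $Y$ is connected, a vertex-stabiliser in $G$ has a subnormal series whose factors embed in $S_k$ or $S_r$. Hence it has no section $S$. Nor has $S_t$, so the kernel $M$ of the action on blocks induces on each block a group with socle $S$. The pointwise stabiliser of $B$ in $M$ is normal in $M$ and has no section $S$, so it is trivial on every block. Thus $M$ is almost simple, and its socle $S$ is normal in $G$.

The relation $S_u=S_{u'}$ is a $G$-invariant equivalence on $U$. By primitivity of $G_B^B$, each class meets each block at most once, and so has size at most $k$. By Lemma~\ref{lem:subdegree}(a), the classes are single points. Hence different blocks give different conjugacy classes of stabilisers, and $t=2$. As $k$ is large, $Y_B$ must be connected. The stabiliser in $S=\PSp_4(q)$ of a line preserves its traces on both blocks, and so lies in maximal parabolic subgroups of both types. This gives $b\ge(q+1)^2(q^2+1)$, and so $r>\rho$, a contradiction.
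\end{proof}

We call these blocks, and their duals in $W$, \emph{fibres}. Since all non-trivial blocks have the same size, $G$ acts primitively on any system of fibres.

\section{Groups with an abelian normal subgroup}
\label{sec:abelian}

In this section, suppose that $G$ has a minimal normal subgroup $N$ which is an elementary abelian $p$-group. On each part, either $N$ is regular, or its orbits are fibres and $\rho=p^a$ for some $a$.

\begin{lemma}
The group $N$ is transitive on at least one part.
\end{lemma}

\begin{proof}
Suppose not, and let $M_U$ and $M_W$ be the kernels of the actions of $G$ on the $N$-orbits in $U$ and $W$. Then $G/M_U$ and $G/M_W$ are primitive, of degrees $k$ and $r$. An element of $M_U\cap M_W$ that fixes a vertex fixes all its neighbours, and so is trivial. Thus $M_U\cap M_W=N$ and $|N|=\rho$. Put $C=C_G(N)$ and $Q=G/C$. By Lemma~\ref{lem:fibres}, the stabiliser of a fibre is transitive on $N\setminus\{1\}$, so Lemma~\ref{lem:Hering} applies to $Q$.

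Each fibre is an affine space over $\F_p$. The lines on a point $u$ meet each other fibre in $r$ points, counted with multiplicity. If $p\nmid r$, then the centroids of these multisets form a $G_u$-invariant set of size $k-1$, contrary to Lemma~\ref{lem:subdegree}(a). So $p\mid r$, and dually $p\mid k$. Hence if $G/M_U$ or $G/M_W$ is affine, then it lies in $\AGL_j(p)$ for some $j<a$.

Suppose first that $Q$ is insoluble, with $S$ as in Lemma~\ref{lem:Hering}(b). The images of $M_U$ and $M_W$ in $Q$ are commuting normal subgroups, so one of them, say the first, is soluble. Then $S$ is a composition factor of $G/M_UC$. By Lemma~\ref{lem:Hering}(c), the socle $T^j$ of $G/M_U$ is non-abelian. Since $j\le\log_2k<P(S)$ we have $T=S$, and then $j=1$ by Lemma~\ref{lem:ONS}. Proper quotients of $G/M_U$ are therefore soluble, and so $C\le M_U$. As $k=o(\rho)$, Lemma~\ref{lem:large}(c) applies to the stabiliser $R$ in $S$ of a fibre, and shows that $R$ is parabolic or is a subfield subgroup of $\PSL_2(s)$. Let $\hat R$ be its preimage in $\SL_m(s)$, $\Sp_m(s)$ or $G_2(s)$. In both cases some but not all non-zero vectors are fixed by a Sylow $p$-subgroup of $\hat R$. This is impossible, as the stabiliser of the fibre normalises $\hat R$ and is transitive on non-zero vectors.

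So $Q$ is soluble. We claim that it is not a quotient of $G/M_U$. If $G/M_U$ is affine, this follows from Lemma~\ref{lem:Hering}(c). Otherwise its soluble quotients are sections of $\Out(T)\wr S_j$, where $5^j\le k$ and $P(T)\le k$. Their elements have order at most $2^j|\Out(T)|=O(\sqrt k\log k)$, and the claim follows from Lemma~\ref{lem:Hering}(a). Thus $M_U\not\le C$.

The group $E=M_U\cap C$ acts by translations on every fibre in $U$, so it is a $p$-group. Suppose that $E=N$, and take a minimal normal subgroup $A/N$ of $G/N$ inside $M_U/N$. Then $A/N$ is normal in the soluble irreducible group $Q$, so it is a $p'$-group with $C_N(A)=1$. Hence $A_u$ fixes exactly one point in each fibre of $U$, again contrary to Lemma~\ref{lem:subdegree}(a). So $E\ne N$. Then $E\not\le M_W$, and $G/M_W$ is affine. Dually $G/M_U$ is affine. Now $k$ and $r$ are powers of $p$ with $k,r<\rho<kr$, so $a\ge3$. But $|Q|$ divides $|G/M_U|\,|G/M_W|$, contrary to Lemma~\ref{lem:Hering}(c).
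\end{proof}

By duality we may identify $U$ with the vector space $N$. Then $H=G_0$ is an irreducible linear group. It preserves no decomposition of $N$ into $j\ge2$ summands, since their union would have size at most $jv^{1/j}=O(\sqrt v)$, contrary to \eqref{eq:sqrt} and Lemma~\ref{lem:subdegree}(a). By Clifford's theorem, every normal subgroup of $H$ is homogeneous on $N$.

\begin{lemma}
The group $N$ is also transitive on $W$.
\end{lemma}

\begin{proof}
Suppose not. Then $|N_w|=k$ for every line $w$, so the lines are the cosets of subspaces $N_1,\dots,N_r$ of order $k$, which $H$ permutes primitively. Let $Z$ be the kernel of this action, and let $H_1$ be the stabiliser of $N_1$. Then $H_1$ induces on $N/N_1$ a group $Q$ as in Lemma~\ref{lem:Hering}.

As $Z$ is homogeneous and $k<\rho$, we have $N/N_1\cong V^j$ for a faithful irreducible $Z$-module $V$ and some $j\ge2$. In particular $Z$ is a normal subgroup of $Q$, so every vector of $N/N_1$ lies in an irreducible submodule. The number of these submodules is therefore $(|V|^j-1)/(|V|-1)$. It is also $(|E|^j-1)/(|E|-1)$, where $E=\End_Z(V)$. Hence $|E|=|V|$, and $Z$ is cyclic of order dividing $|V|-1$.

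If $j=2$, then $k=|V|$, and the images of $N_2,\dots,N_r$ run through the $k+1$ irreducible submodules equally often, say $e$ times. Then $r=1+e(k+1)$, so $\gcd(k,r)\le e+1$ and $\lcm(k,r)\ge\rho/2$, which is false. So $j\ge3$, and $|Q/Z|>\rho^{2/3}$.

Consider an orbit of $H_1$ of length $m$ on $\{N_2,\dots,N_r\}$. The images of its members in $N/N_1$ have order $p^f$ with $0<f<a$, and cover the non-zero vectors equally often. So $p^a-1$ divides $m(p^f-1)$, which gives $m>\sqrt\rho$. By Lemma~\ref{lem:ONS}, the group $H/Z$ is affine, or diagonal with socle $T^2$, or almost simple with socle $T$.

If it is affine, then $r$ is a power of $p$, since $\gcd(k,r)>1$. As before $a\ge3$, and the prime in Lemma~\ref{lem:Hering}(c) divides neither $|Z|$ nor $|H/Z|$, a contradiction.

In the other cases, let $R$ be the stabiliser of $N_1$ in the socle. Some quotient of $R$ is a normal subgroup of index $O(\log r)$ in $Q/Z$. So either $R$ has a soluble quotient of order at least $r^{3/5}$, or it has the composition factor $S$ of Lemma~\ref{lem:Hering}(b). In the diagonal case $R\cong T$, so $r=|S|>\rho$, which is false. In the almost simple case $|R|^2\ge r$, so parts (b) and (c) of Lemma~\ref{lem:large} show that $T$ is of Lie type and $R$ is parabolic. Since $p\mid r$, the characteristic of $T$ is not $p$. But $Z$ is cyclic, so $H$ contains a perfect central extension of $T$, acting faithfully in dimension less than $2a=O(\log|T|)$. This contradicts the Landazuri--Seitz bounds.
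\end{proof}

\begin{lemma}
\label{lem:noabelian}
No such subgroup $N$ exists.
\end{lemma}

\begin{proof}
Now $W$ is an affine space with translation group $N$. The group $H$ acts on it by affine maps, preserves the set $\Sigma=Y(0)$ of size $k=o(\sqrt v)$, and is transitive on $W\setminus\Sigma$. As $H$ is irreducible, $\Sigma$ is not an affine subspace.

Let $H_1$ be a normal subgroup of bounded index in $H$. Every $H_1$-invariant subset of $W$ of size at most $k^2$ lies in $\Sigma$. Suppose that $H_1$ centralises a field $\F$ of endomorphisms of $N$, with $|\F|>2$. Then for each $\lambda\in\F$ the set $\{x+\lambda(y-x):x,y\in\Sigma\}$ lies in $\Sigma$, and so $\Sigma$ is an affine subspace, a contradiction. Since $H_1$ is homogeneous, it follows that
\begin{equation}
\label{eq:abs}
p=2\quad\mbox{and}\quad\End_{H_1}(N)=\F_2.
\end{equation}
In the same way $H$ fixes no $z\in W$, for otherwise $\Sigma$ would contain $z$ and $\{x+y-z:x,y\in\Sigma\}$.

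A non-trivial normal subgroup $A$ of $H$ has $C_N(A)=0$, so it fixes at most one element of $W$, and hence none. Thus ${\rm H}^1(A,N)\ne0$, and $|A|$ is even. Since $O_2(H)=1$, the socle of $H$ is a product $T_1\times\dots\times T_j$ of non-abelian simple groups. By homogeneity, no $T_i$ has a trivial composition factor on $N$. If $j\ge2$, then the first cohomology group of the socle embeds in ${\rm H}^1(T_1,N)^{T_2}=0$. So $H$ is almost simple, and its socle $T$ satisfies
\[ {\rm H}^1(T,N)\ne0,\qquad P(T)\le k,\qquad v\le2|H|\le2|\Aut(T)|. \]

If $T=A_m$, then by \cite{James} the last inequality forces the constituents of $N$ to be fully deleted permutation modules. Then $H$ has an orbit of length at most $m^2$ on non-zero vectors, which is too short. By the Landazuri--Seitz bounds, $T$ is therefore of Lie type in characteristic $2$. Its irreducible modules of order at most $2|\Aut(T)|$ are known, from \cite{Luebeck} and \cite[5.4.5--5.4.7]{KL}; see also \cite[Section 2]{Liebeck}.

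Suppose that $T$ is linear or unitary of unbounded dimension $m$ over $\F_s$. The natural module has zero first cohomology \cite{JP}. The other possible constituents have order at least $s^{m^2/3}$, and a highest weight vector has an $H$-orbit of length $s^{O(m)}$, which is too short.

In all other cases $H$ has a normal subgroup $H_1\ge T$ of bounded index with $H_1/T$ cyclic. By \eqref{eq:abs} and Clifford theory, $N$ is multiplicity-free for $T$, and hence irreducible. Write $\End_T(N)=\F_q$. By \eqref{eq:abs}, this field contains neither $\F_4$ nor $\F_8$. Up to automorphisms of $T$, the remaining modules are those in Table~\ref{tab:modules}. There $v=q^\nu$, the number of vectors fixed by some Sylow $2$-subgroup of $T$ is $\asymp q^\mu$, and $P(T)\asymp q^\pi$.

\begin{table}[ht]
\caption{Small modules in characteristic $2$. A module stands for its non-trivial composition factor, and rows with no value of $\pi$ include twisted forms.}
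\label{tab:modules}
\begin{center}\small
\begin{tabular}{||l|l|c|c|c||}
\hline\hline
Type & Module & $\nu$ & $\mu$ & $\pi$\\
\hline\hline
classical, ${}^2B_2$ & natural & $m$ & & $\ge m/2$\\
$A_{m-1}$ $(m\ge5)$ & $\Lambda^2$ & $m(m-1)/2$ & $2m-3$ & $m-1$\\
$A_5,A_6,A_7$ & $\Lambda^3$ & $20,35,56$ & $10,13,16$ & \\
$A_{m-1}$ $(m\ge3)$ & adjoint & $m^2-\gcd(m,2)$ & $2m-2$ & \\
$C_l$ $(l\ge3)$ & $\Lambda^2$ & $2l^2-l-\gcd(l,2)$ & $4l-4$ & $2l-1$\\
$D_l$ $(l\ge4)$ & adjoint & $2l^2-l-\gcd(l,2)$ & $4l-6$ & \\
$C_l,D_{l+1}$ $(3\le l\le6)$ & spin & $2^l$ & $l(l+1)/2+1$ & $2l-1,\,2l$\\
$G_2,F_4,E_6$ & minimal & $6,26,27$ & & $5,15,16$\\
${}^2F_4,E_7$ & minimal & $26,56$ & $\le12,\ 28$ & \\
$G_2,E_6,E_7,E_8$ & adjoint & $14,78,132,248$ & $6,22,34,58$ & \\
$\SL_m(q^2),\Sp_m(q^2)$ & twisted tensor & $m^2$ & $2m-1$ & $2m-2$\\
$\SL_2(q^3)$ & twisted tensor & $8$ & $4$ & \\
\hline\hline
\end{tabular}
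\end{center}
\end{table}

By \eqref{eq:sqrt} and Lemma~\ref{lem:subdegree}(a), we need $2\pi<\nu<2\mu$. This leaves $\Lambda^2$ for $A_4$, $A_5$, $A_6$ and $C_3$, the spin module for $C_4$, and the $9$-dimensional module for $\SL_3(q^2)$, all with $q$ large. For $C_3$ in characteristic $2$ we have ${\rm H}^1(T,N)=0$ by \cite{CPS,JP}.

In the other cases let $D$ be a Cartan subgroup, which has odd order. The weights show that the centraliser in $D$ of any root subgroup fixes no non-zero vector. So this centraliser fixes a unique element of $W$, which is the unique element fixed by $D$, and is fixed by the root subgroup. Hence $T$ fixes an element of $W$, a contradiction.
\end{proof}

\section{Groups with no abelian normal subgroup}
\label{sec:nonabelian}

By Lemma~\ref{lem:noabelian}, the socle $N$ of $G$ is a product of non-abelian simple groups.

\begin{lemma}
The group $G$ is primitive on both parts.
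\end{lemma}

\begin{proof}
Suppose that $B\subset U$ is a fibre, and let $V$ be the translation subgroup of $G_B^B$. A product of non-abelian simple groups cannot be a non-trivial normal subgroup of an affine primitive group. So every minimal normal subgroup of $G$ is transitive on $U$. Hence $G$ is faithful on the $k$ fibres, and $V\le N_B^B$.

Thus $N_B$ has an abelian composition factor. By the O'Nan--Scott theorem, $N=T^j$ and $N_B=R_1\times\dots\times R_j$, where $k=|T:R|^j$, and the $R_i$ are copies of the point-stabiliser $R$ in the socle $T$ of an almost simple primitive group. The $R_i$ are conjugate in $G_B$, so each $R_i^B$ is a non-trivial normal subgroup of $N_B^B$. As $V$ is self-centralising, $V_i=V\cap R_i^B$ is non-trivial. By $2$-transitivity the $V_i$ cover $V$, so $|R|\ge|V_1|\ge\rho/j$. Since $j|T:R|\le k=o(\rho)$, Lemma~\ref{lem:large}(a) applies. It gives $\rho=O(j|T:R|)=O(k)$, a contradiction.
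\end{proof}

\begin{lemma}
The group $G$ is almost simple.
\end{lemma}

\begin{proof}
Otherwise, by Lemmas~\ref{lem:subdegree}(a) and~\ref{lem:ONS}, we have $N=T^2$ and $v=b=|T|$, with both actions diagonal. For $1\ne x\in T$ there is a non-trivial subdegree at most $2|x^{\Aut(T)}|$, so $\sqrt{|T|}=o(|x^{\Aut(T)}|)$. Taking $x$ to be a $3$-cycle or a long root element, we find that $T$ has type $A_1$, ${}^2B_2$ or ${}^2G_2$. In these groups $|C_T(\phi)|=O(\sqrt{|T|})$ for every non-trivial automorphism $\phi$.

Distinct points have distinct stabilisers in $N$, so some flag $(u,w)$ has $N_u\ne N_w$. Then $N_u\cap N_w\cong C_T(\phi)$ for some $\phi\ne1$, and $k\ge|T:C_T(\phi)|$, contrary to \eqref{eq:sqrt}.
\end{proof}

From now on, $T$ is the socle of $G$.

\begin{lemma}
The group $T$ is of Lie type, of bounded rank.
\end{lemma}

\begin{proof}
If $1\ne g\in G$, then the images of $u$ under the conjugates of $g$ form a $G_u$-invariant set. So $\rho-1\le|g^G|$, and $v,b\le|g^G|^2$ by \eqref{eq:sqrt}.

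If $T=A_m$, then $v,b\le m^6$. By Lemma~\ref{lem:large}(b), points and lines are subsets of bounded sizes. Most pairs are disjoint, so the antiflags are exactly the disjoint pairs. Lines are not singletons, as $G$ is not $2$-transitive on $W$. Hence any two points lie on a common line, which is false.

Now let $T$ be classical of unbounded dimension $m$ over $\F_q$. Taking $g$ to be a long root element gives $v,b\le q^{O(m)}$. By Lemma~\ref{lem:large}(b), each part consists of one of the following:
\begin{itemize}
\item subspaces of bounded dimension;
\item for linear $T$, subspaces of bounded codimension, or pairs with one subspace of each kind;
\item for $T=\Sp_m(q)$ with $q$ even, quadratic forms.
\end{itemize}
Also $\rho^2>v\ge q^{m-2}$.

If both parts consist of forms, then $r\ge P(\Omega^\pm_m(q))\ge q^{m-3}$, since $\Omega_m^\pm(q)$ fixes only one of the forms. As $b\le q^m$, this contradicts \eqref{eq:sqrt}. If $T$ is linear, and both parts consist of single subspaces of the same kind, then the argument for $A_m$ applies.

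In the remaining cases, define a $G$-invariant relation between points and lines as follows. For linear $T$, require each subspace of bounded dimension in either object to lie in each subspace of bounded codimension in the other. For other $T$, require two subspaces to be orthogonal, and require a form to have the largest possible Witt index on a subspace. Both this relation and its complement contain a proportion at least $q^{-O(1)}$ of $U\times W$. One of the two consists of flags, so $\rho\le q^{O(1)}$, a contradiction.
\end{proof}

We may now fix the type of $T$. Then $T$ has bounded index in $\bar G^\sigma$, where $\bar G$ is a simple adjoint algebraic group of rank $l$, and $\sigma$ is a Steinberg endomorphism. Let $q\to\infty$ be the associated parameter, normalised so that $|T|\asymp q^{\dim\bar G}$. Then $|G:T|=O(\log q)$. Also $|\bar A^\sigma|\asymp q^{\dim\bar A}$ for every closed $\sigma$-stable subgroup $\bar A$ with a bounded number of components.

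By the lists in \cite{AB}, a vertex-stabiliser $H$ in $T$ with $|H|^3\ge q^{1/3}|T|$ is parabolic, or agrees up to bounded index with one of the following:
\\[+4pt]
{\rm (R)} $\bar H^\sigma$, where $\bar H$ is a connected reductive $\sigma$-stable subgroup that has maximal rank or lies in no proper parabolic subgroup;
\\[+4pt]
{\rm (F)} $\bar G^\tau$, where $\tau$ is a Steinberg endomorphism with $\tau^2=\sigma$.
\\[+4pt]
Only finitely many types of $\bar H$ occur, and they are defined by equations of bounded degree. By B\'ezout's theorem, the intersection of two of them, or of one with a Borel subgroup, has a bounded number of components.

We use a theorem of Brundan \cite{Brundan}. Suppose that each of $\bar H$ and $\bar K$ is joined to $\bar G$ by an unrefinable chain of connected reductive subgroups, each a Levi subgroup or a maximal connected subgroup of the next. Then either $\bar G=\bar H\bar K$, or no $(\bar H,\bar K)$-double coset is dense. The subgroups in (R) satisfy this hypothesis.

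\begin{lemma}
\label{lem:dense}
Let $H$ and $K$ each have type {\rm (R)} or {\rm (F)}. If $|HK|\ge q^{-1/4}|T|$, then $|HK^g|\asymp|T|$ for all $g\in T$.
\end{lemma}

\begin{proof}
If both have type (R), then $|HK^g|\asymp q^{-e}|T|$, where $e$ is the codimension of $\bar H\bar K^g$ in $\bar G$. If $H$ has type (F) and $K$ has type (R), then $|H\cap K^g|\asymp|(\bar K^g\cap\tau(\bar K^g))^\tau|$. So $|HK^g|\asymp q^{-e/2}|T|$, where $e$ is the codimension of $\bar K^g\tau(\bar K^g)$. In both cases $e=0$ for $g=1$, and hence for all $g$, by Brundan's theorem.

Finally, let both have type (F), with endomorphisms $\tau_1$ and $\tau_2$. Then $\tau_2^{-1}\tau_1$ is an automorphism of the algebraic group $\bar G$, so its fixed subgroup has positive dimension \cite[10.12]{Steinberg}. That subgroup is $\tau_1$-stable, and its $\tau_1$-fixed elements form $\bar G^{\tau_1}\cap\bar G^{\tau_2}$. Hence $|HK|=O(q^{-1/2}|T|)$, so this case does not occur.
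\end{proof}

\begin{lemma}
The stabilisers $H=T_u$ and $K=T_w$ of a point and a line are parabolic.
\end{lemma}

\begin{proof}
We first check that both are large enough for the list above, assuming by duality that $v\le b$. This holds for $H$, since $|H|\ge(b-r)/|G:T|$. Next, $T$ has a non-trivial subdegree at most $q^{-1/4}v$ on $U$. For non-parabolic $H$, this follows by applying Lemma~\ref{lem:dense} to two conjugates of $H$. For parabolic $H$, it holds because the largest subdegree is $v-O(v/q)$ and $T$ is not $2$-transitive. By Lemma~\ref{lem:subdegree}(a) we get $k\ge q^{1/5}$, and so
\[ |K|\ge(v-k)/|G:T|\ge q^{1/6}\rho\ge q^{1/6}\sqrt b. \]
Thus $|K|^3\ge q^{1/3}|T|$.

The $T$-orbit of $(u,w)$ has length $vb\,|HK|/|T|$, and for an antiflag this is at least $vb/(2|G:T|)$. If neither stabiliser is parabolic, then by Lemma~\ref{lem:dense} the orbits on flags have length $\asymp vb$. This is impossible, as there are only $vb/\rho$ flags.

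So, dropping the assumption $v\le b$, suppose that $K$ is parabolic and $H$ is not, and let $(u,w)$ be a flag. Then $K$ contains a Borel subgroup $B=T\cap\bar B$, where $\dim\bar B=(\dim\bar G+l)/2$, and $k\ge|B:B\cap H|$. In type (R), the soluble group $\bar B\cap\bar H$ has dimension at most $(\dim\bar H+l)/2$. In type (F), we have $|B\cap H|\asymp|(\bar B\cap\tau\bar B)^\tau|=O(|B|^{1/2})$. In both cases $\sqrt v=O(k)$, contrary to \eqref{eq:sqrt}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:geometry}}]
Choose $H$ and $K$ to contain opposite Borel subgroups $B$ and $B^-$. Their Weyl groups $\mathcal W_H$ and $\mathcal W_K$ are obtained by deleting non-empty sets $I$ and $I'$ of nodes from the Coxeter diagram of the $BN$-pair of $T$. Give the simple reflection $s_i$ and its conjugates the weight $c_i$, where $|Bs_iB|=q^{c_i}|B|$. Then $v\asymp q^D$ and $b\asymp q^{D'}$, where $D$ and $D'$ are the total weights of the reflections outside $\mathcal W_H$ and $\mathcal W_K$. The double coset $HK$ gives a $T$-orbit containing almost all pairs, which must be the set of antiflags.

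Let $1,\dots,t$ be the nodes on a shortest path from $I$ to $I'$, with $t=1$ allowed, and put $e=c_1+\dots+c_t$. The element $x=s_1\cdots s_t$ has a unique reduced expression, so $x\notin\mathcal W_H\mathcal W_K$. Hence $HxK$ gives an orbit of flags. As $|BxB^-|\asymp q^{-e}|T|$, we get $\rho=O(q^e)$, and so $D,D'<2e$ by \eqref{eq:sqrt}.

Suppose that a further node $0$ is adjacent to node $1$. Then the $t$ reflections $s_1\cdots s_i\cdots s_1$ and their conjugates by $s_0$ give $D\ge2e$. The other end of the path is similar. If a further node is adjacent to an interior node, then all weights are $1$, and we have a subdiagram $D_{t+1}$ or $E_{t+1}$. In this, each simple root is involved in at least $2t$ positive roots, and again $D\ge2e$. So the path is the whole diagram, with $I=\{1\}$ and $I'=\{t\}$.

For type $A_t$, the group $T$ would be $2$-transitive on $U$. For $F_4$ and the dihedral groups of orders $12$ and $16$, we have $D+D'=15e/2$, $5e$ and $7e$ respectively, which is too large. This leaves type $B_t$. Up to duality, $Y$ is then the incidence graph of points and maximal subspaces in a classical polar space of rank $t\ge2$. Its parameters $(s,s')$ are $(q,q)$, $(q,q^2)$, $(q^2,q)$ or $(q^2,q^3)$, and
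\[ k=\frac{s^t-1}{s-1},\qquad r=\prod_{i=0}^{t-2}(s's^i+1),\qquad \rho=s's^{t-1}+1. \]
If $t\ge3$, then $r=o(\rho)$ forces $t=3$ and $(s,s')=(q^2,q)$. But then $\lcm(k,r)=(q^4+q^2+1)(q+1)^2>\rho$. So $t=2$. If $s\ne s'$, then $\gcd(k,r)\le2$, which is false. Hence $Y$ is the incidence graph of $\GQ(q)$, with $T=\PSp_4(q)$, and $(Y,G)$ is not a counterexample.
\end{proof}

\section{Further answers to Folkman's question}
\label{sec:constructions}

The first family in \cite{CV} shows that $\sqrt n$ is the right order of magnitude in Theorem~\ref{thm:gap}, but those graphs are unworthy. Taking $i=4$ in the next theorem gives worthy graphs with $n-d=4\sqrt n$. The construction is a variation on the usual coordinates for a semifield plane.

\begin{theorem}
\label{thm:construction}
For $t\ge21$ and $4\le i\le t-4$, there is a worthy semi-symmetric graph of order $2n$ and valency $d$, where $n=2^{2t+i}$ and $n-d=2^{t+i}$.
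\end{theorem}

\begin{proof}
The field $F=\F_{2^t}$ has at least $2^{i(t-i)}>t2^{3t}>|{\rm P\Gamma L}_2(F)|$ additive subgroups of order $2^i$. Choose two of them, $A$ and $B$, that are inequivalent under ${\rm P\Gamma L}_2(F)$ as subsets of the projective line. Let $X$ have parts $U=A\times F^2$ and $W=B\times F^2$, with $(a,x,\xi)$ adjacent to $(b,y,\eta)$ when
\[ \xi+\eta+ay+bx\ne0. \]
This graph has the stated order and valency, and is connected since $d>n/2$.

A translation of $a$ or $x$ can be compensated by a change in $\eta$, and one of $b$ or $y$ by a change in $\xi$. We can also translate $\xi$ and $\eta$ together, and multiply $x,y,\xi,\eta$ by a common non-zero scalar. These automorphisms take any edge to $\{(0,0,0),(0,0,1)\}$, so $X$ is edge-transitive.

In the bipartite complement $Y$, distinct points $(a,x,\xi)$ and $(a',x',\xi')$ have $2^i$ common neighbours if $a\ne a'$. If $a=a'$, then they have $2^t$ when $\xi+\xi'\in(x+x')B$, and none otherwise. With the dual statement, this shows that $X$ is worthy. It also shows that the sets $\{a\}\times F^2$ and $\{b\}\times F^2$ are the components of the relation of having $2^t$ common neighbours in $Y$. On each $\{a\}\times F^2$, the neighbourhoods in $Y$ cut out the affine lines with slopes in $B$, and on each $\{b\}\times F^2$ they cut out those with slopes in $A$.

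An automorphism interchanging the parts would therefore give a permutation of $F^2$ taking one of these families of lines to the other. After affine changes of coordinates on both sides, it fixes the origin and the parallel classes with slopes $0$, $1$ and $\infty$. It then has the form $(x,\xi)\mapsto(f(x),f(\xi))$, with $f$ additive. If it takes slope $\mu$ to slope $\mu'$, then $f(\mu x)=\mu'f(x)$ for all $x$. The elements $\mu$ for which such a $\mu'$ exists form a subfield, on which $\mu\mapsto\mu'$ is a field embedding, and this extends to an automorphism of $F$. So $A$ and $B$ are equivalent under ${\rm P\Gamma L}_2(F)$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:product}
If there is a worthy semi-symmetric graph of order $2n$ and valency $d$, then for every $m\ge3$ there is one of order $2mn$ and valency $(m-1)d$.
\end{lemma}

\begin{proof}
Let $X$ be the given graph. Define $X'$ on $U\times\{1,\dots,m\}$ and $W\times\{1,\dots,m\}$ by joining $(u,i)$ to $(w,j)$ when $w\in X(u)$ and $i\ne j$. Then $X'$ is connected, worthy and edge-transitive, with the stated order and valency.

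We use the cancellation argument of Lov\'asz \cite{Lovasz}. Regard the parts of a bipartite graph as ordered, and let $X^*$ be $X$ with its parts interchanged. Since $X\not\cong X^*$, some bipartite graph $L$ has different numbers of part-preserving homomorphisms to $X$ and $X^*$. Passing to $X'$ and $(X')^*$ multiplies both numbers by the number of such homomorphisms from $L$ to $K_{m,m}-mK_2$, which is positive. Hence $X'\not\cong(X')^*$, and $X'$ is not vertex-transitive.
\end{proof}

\begin{theorem}
\label{thm:spectrum}
For worthy semi-symmetric graphs of order $2n$ and valency $d$, the following hold.
\\[+4pt]
{\rm (a)} The ratio $d/n$ takes every rational value in $(0,1)$, infinitely often.
\\[+4pt]
{\rm (b)} The limit points of $\log(n-d)/\log n$, as $n\to\infty$, form the set $\{1/3\}\cup[1/2,1]$.
\end{theorem}

\begin{proof}
The graph $X_q$ has $d/n=q^2/(q^2+1)$. Given a rational $\beta\in(0,1)$, take any odd prime-power $q$ for which this ratio exceeds $\beta$, and write $\beta(q^2+1)/q^2=m_0/m_1$ with $2\le m_0<m_1$. Applying Lemma~\ref{lem:product} with $m=m_0+1,\dots,m_1$ in turn multiplies the ratio by $m_0/m_1$. This proves (a).

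By Theorem~\ref{thm:gap}, a limit point below $1/2$ can only come from the graphs $X_q$, and these give $1/3$. Theorem~\ref{thm:construction} gives all of $[1/2,2/3]$. Finally, one application of Lemma~\ref{lem:product} to $X_q$ gives $n=m(q+1)(q^2+1)$ and $n-d=(q+1)(q^2+m)$. Letting $m$ range from $3$ to $q^2$ gives all of $[3/5,1]$.
\end{proof}

We do not know the best value of $\kappa$ in Theorem~\ref{thm:gap}, but it is at most $1/\sqrt2$. For odd $q$, take the $(\frac{q^2+1}2,\frac{q+1}2)$-blow-up of the incidence graph of the classical quadrangle of order $(q,q^2)$. Its bipartite complement is regular and edge-transitive, and is not vertex-transitive because its classes of twins have two different sizes. For these graphs, $(n-d)^2/n$ tends to $1/2$.

\begin{thebibliography}{99}

\bibitem{AB} S.H. Alavi and T.C. Burness, Large subgroups of simple groups, \emph{J. Algebra} 421 (2015), 187--233.

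\bibitem{BLS} J. Bamberg, C.H. Li and E. Swartz, A classification of finite antiflag-transitive generalized quadrangles, \emph{Trans. Amer. Math. Soc.} 370 (2018), 1551--1601.

\bibitem{Brundan} J. Brundan, Double coset density in classical algebraic groups, \emph{Trans. Amer. Math. Soc.} 352 (2000), 1405--1436.

\bibitem{BFL} T.C. Burness, T. Feng and J. Lu, Primitive flag-transitive generalized quadrangles, arXiv:2610.38819.

\bibitem{Cameron} P.J. Cameron, \emph{Permutation Groups}, Cambridge University Press, 1999.

\bibitem{CK} P.J. Cameron and W.M. Kantor, $2$-transitive and antiflag transitive collineation groups of finite projective spaces, \emph{J. Algebra} 60 (1979), 384--422.

\bibitem{CPS} E. Cline, B. Parshall and L. Scott, Cohomology of finite groups of Lie type, I, \emph{Publ. Math. IH\'ES} 45 (1975), 169--191.

\bibitem{CV} M.D.E. Conder and G. Verret, Edge-transitive graphs of small order and the answer to a 1967 question by Folkman, \emph{Algebraic Combinatorics} 2 (2019), 1275--1284.

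\bibitem{Folkman} J. Folkman, Regular line-symmetric graphs, \emph{J. Combin. Theory} 3 (1967), 215--232.

\bibitem{James} G.D. James, On the minimal dimensions of irreducible representations of symmetric groups, \emph{Math. Proc. Cambridge Philos. Soc.} 94 (1983), 417--424.

\bibitem{JP} W. Jones and B. Parshall, On the $1$-cohomology of finite groups of Lie type, in \emph{Proceedings of the Conference on Finite Groups}, Academic Press, 1976, 313--328.

\bibitem{KL} P.B. Kleidman and M.W. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{Liebeck} M.W. Liebeck, The affine permutation groups of rank three, \emph{Proc. London Math. Soc.} 54 (1987), 477--516.

\bibitem{Lovasz} L. Lov\'asz, Operations with structures, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 321--328.

\bibitem{Luebeck} F. L\"ubeck, Small degree representations of finite Chevalley groups in defining characteristic, \emph{LMS J. Comput. Math.} 4 (2001), 135--169.

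\bibitem{PT} S.E. Payne and J.A. Thas, \emph{Finite Generalized Quadrangles}, 2nd ed., European Mathematical Society, 2009.

\bibitem{Saxl} J. Saxl, On finite linear spaces with almost simple flag-transitive automorphism groups, \emph{J. Combin. Theory Ser. A} 100 (2002), 322--348.

\bibitem{Steinberg} R. Steinberg, Endomorphisms of linear algebraic groups, \emph{Mem. Amer. Math. Soc.} 80 (1968).

\bibitem{YLLC} F.-G. Yin, T. Lan, W. Liu and O. Chen, Large maximal subgroups of almost simple classical groups, arXiv:2506.23048.

\end{thebibliography}

\end{document}
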